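\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\tg{\mathfrak{t}}
\newcommand\one{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\title{Independent Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mark some of the angles and some of the distances determined by $n$
points in the plane. When can the marked quantities be varied
independently of one another?

For distances alone the answer is Laman's theorem. For angles the
natural count of degrees of freedom is not sufficient, and the problem
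has been open since the work of Servatius and Whiteley in 1999.

We solve it. A set of angles is independent if and only if any
$k\ge1$ of them have at least $k+1$ sides that are independent in the
sense of Laman. More generally, we find the generic rank of an
arbitrary system of angles and distances. It can be computed in
deterministic polynomial time, contrary to a conjecture of Eren,
Whiteley, Morse, Belhumeur and Anderson.
\end{abstract}

\maketitle

\section{Introduction}
Suppose that we are to place $n$ labelled points in the plane, and
that we are given a list of some of the angles they form. Can we
prescribe these angles freely, at least within some open set of
values, or do they always satisfy a relation?

To be precise, let $V$ be the set of labels. A \emph{segment} is a pair
of elements of $V$, and an \emph{angle} is a pair of distinct
segments, called its \emph{sides}. Thus the subtended angle
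$A\widehat BC$ has sides $BA$ and $BC$, although we do not insist that
the sides meet. The \emph{rank} of a set $\cA$ of angles is the rank,
at a generic configuration, of the derivative of the map that records
their values, and $\cA$ is \emph{independent} if its rank is $|\cA|$.
By Sard's theorem this happens exactly when the set of attainable
values has non-empty interior. The rank is $2n-4$ exactly when the
angles determine a generic configuration locally up to similarity,
and we then call $\cA$ \emph{rigid}.

Counting degrees of freedom shows that an independent set has at most
$2m-4$ angles on any $m\ge2$ of the points. This is not sufficient, as
the four angles of a quadrilateral show. Nor is it enough to forbid
such linear relations as well. Indeed, take two disjoint copies of $K_4$,
colour their edges red and blue so that each copy receives both
colours, and use ten angles to fix the relative directions within each
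colour. These angles pass both tests. However, each copy of $K_4$
imposes an equation on the offset between the red and the blue
directions, and the two equations need to have a common solution.

We show that the right thing to count is the number of degrees of
freedom of the sides. For a set $B$ of segments let $V(B)$ be the set
of their ends, and for a set $\cB$ of angles let $E(\cB)$ be the set of
their sides. A set of segments is \emph{sparse} if
$|B|\le2|V(B)|-3$ for each of its non-empty subsets $B$. We write
$\rho(F)$ for the largest size of a sparse subset of $F$.

\begin{theorem}\label{t:angles}
For a set $\cA$ of angles the following are equivalent.
\begin{enumerate}
\item[(i)] $\cA$ is independent.
\item[(ii)] $|\cB|\le\rho(E(\cB))-1$ for every non-empty
$\cB\subset\cA$.
\item[(iii)] For each $\alpha\in\cA$ one can choose both sides of
$\alpha$, and one side of every other angle, so that the chosen
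segments are distinct and form a sparse set.
\end{enumerate}
\end{theorem}

In the example above there are ten angles and $\rho=10$, so (ii) fails.
The necessity of (ii) is easy, and the content of the theorem is that
there are no further obstructions.

A technical drawing usually specifies lengths as well as angles, and
our proof covers this too. A \emph{system} is a pair $(\cA,\Lambda)$,
where $\Lambda$ is a set of segments whose lengths are recorded. Rank
and independence are defined as before. Let $E$ be the disjoint union
of $E(\cA)$ and $\Lambda$, so that a segment that plays both roles
appears twice. Call a non-empty set $B\subset E$ \emph{pure} if it lies
in $E(\cA)$ or in $\Lambda$, and put
\[
f(B)=\begin{cases}2|V(B)|-3&\text{if $B$ is pure,}\\
2|V(B)|-2&\text{otherwise.}\end{cases}
\]
Given a partition $P$ of $E$, form a graph on those parts that meet
$E(\cA)$ by joining two of them when some angle has a side in each.
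Let $\gamma(P)$ be the number of components of this graph. Our main
result is an exact formula for the rank.

\begin{theorem}\label{t:rank}
The rank of the system $(\cA,\Lambda)$ is
\[
\min_P\Big(\sum_{B\in P}f(B)-\gamma(P)\Big),
\]
where $P$ ranges over all partitions of $E$.
\end{theorem}

There are many partitions to consider, but the formula leads to an
efficient test. Extending our earlier definition, call a subset of $E$
\emph{sparse} if $|B|\le f(B)$ for each of its non-empty subsets $B$.

\begin{theorem}\label{t:test}
The system $(\cA,\Lambda)$ is independent if and only if $\Lambda$ is
sparse and, for each $\alpha\in\cA$, one can choose both sides of
$\alpha$, and one side of every other angle, so that the chosen sides
are distinct and together with $\Lambda$ form a sparse set. The rank
of any system can be computed in deterministic polynomial time.
\end{theorem}

One step of our proof echoes an idea used by Balister, Bollob\'as, F\"uredi,
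Leader and Walters~\cite{BBFLW} to construct sets of angles that no $n$
points can realise: a shortage of degrees of freedom is an algebraic
condition, and it can be exploited by moving to widely separated
scales, where one term of a sum dominates the others. Here the scales
are supplied by the dependence itself. If there is an unexpected
relation, then the points can move along a complex curve without
changing the angles. At an end of this curve different groups of sides
acquire different orders of magnitude. Comparing them with an
intermediate scale splits the problem into two.

In Section~\ref{s:tori} we collect the facts that we need about
subvarieties of a torus, and in Section~\ref{s:scales} we carry out
the splitting just described. Section~\ref{s:formula} deduces a
dimension formula for an arbitrary linear space, from which we obtain
Theorems~\ref{t:angles}--\ref{t:test} in Section~\ref{s:plane}. The
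last section contains some questions.

\bigskip
Let us describe what was known. Pollaczek-Geiringer~\cite{PG} and
Laman~\cite{Laman} proved that a set of lengths is independent exactly
when it is sparse, and Lov\'asz and Yemini~\cite{LY} gave the
corresponding rank formula. Servatius and Whiteley~\cite{SW} extended
the characterisation to systems of lengths and directions. They also
gave the $2m-4$ condition for angles, and observed that it is not
sufficient. Eren, Whiteley, Morse, Belhumeur and Anderson~\cite{Eren}
described inductive constructions of independent sets of angles, and
conjectured that independence cannot be tested in polynomial time
(see the account in~\cite[Section~1.1]{Dewar}). Angle constraints have
since been much studied in the control of formations; see for example
Chen, Cao and Li~\cite{Chen}. Jackson and Owen~\cite{JO} characterised
rigid systems of points and lines, with angles between the lines, but
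their lines are generic and do not pass through the points.

The closest work is that of Dewar, Grasegger, Nixon, Rosen, Sims,
Sitharam and Urizar~\cite{Dewar}, who encode a set of angles as a
colouring of its sides, as in our example. They proved necessary
conditions for rigidity, conjectured a characterisation, and settled
the case of two colours. They anticipated an answer in terms of
transversals, by analogy with the coordinated frameworks of Schulze,
Serocold and Theran~\cite{SST}. Corollary~\ref{c:colours} gives such an
answer for any number of colours. Very recently Huang, Jing, Zhao and
Song~\cite{Huang} treated graphs in which \emph{all} angles between
adjacent edges are measured; for a connected graph this is the case of
one colour.

Finally, we use the description of plane configurations by
coordinatewise products of linear spaces, which appears in Capco,
Gallet, Grasegger, Koutschan, Lubbes and Schicho~\cite{Capco} and in
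Bernstein~\cite{Bernstein}. Bernstein found the dimension of a product
of two linear spaces, and Draisma, Eggleston, Pendavingh, Rau and
Yuen~\cite{DEPRY} proved a closely related formula for the amoeba of a
linear space. Angles lead to a product of three factors. For three
arbitrary linear spaces the natural formulae are false, as Antolini,
Dewar and Tanigawa~\cite{ADT} showed. What helps us is that two of our
factors come from the same linear space, so that their points can be
added.

\section{Products in a torus}\label{s:tori}

Let $E$ be a non-empty finite set. We multiply vectors in $\C^E$
coordinatewise, and write $G=(\C^*)^E$ and $X^\circ=X\cap G$. Closures
are Zariski closures, and a statement holds for \emph{generic} points
of an irreducible variety if it holds on a dense open subset. If $x$ is
a smooth point of $X\subset G$, then $\tg_xX\subset\C^E$ denotes the
tangent space at $x$ multiplied by $x^{-1}$. With this convention the
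derivative of multiplication is addition. Hence, by generic smoothness,
\[
\tg_{xy}\overline{XX'}=\tg_xX+\tg_yX'
\]
for generic $(x,y)\in X\times X'$ whenever $X$ and $X'$ are irreducible.

A \emph{subtorus} is a closed connected subgroup $S$ of $G$. It has the
same tangent space $R$ at every point, and $S=\exp R$. The spaces $R$
that arise are exactly the \emph{rational} ones, meaning those spanned
by vectors in $\Z^E$. We shall twice use the fact that a non-constant
regular function on an irreducible variety is non-constant on some
irreducible curve in it, and so has a zero on the smooth projective
model of that curve.

The first lemma says that a product can only be too small because of a
subtorus. It is a version for two varieties of the argument by which
Draisma, Rau and Yuen~\cite{DRY} found the dimension of an amoeba.
Similar arguments are classical for abelian varieties;
see Debarre~\cite{Debarre}.

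\begin{lemma}\label{l:product}
Suppose that $X$ and $X'$ are irreducible subvarieties of $G$, and let
$H=\overline{XX'}$. Let $S$ be the largest subtorus with $SH=H$, and
let $R$ be its tangent space. Then, for generic $(x,y)\in X\times X'$,
the spaces $A=\tg_xX$ and $A'=\tg_yX'$ satisfy
\[
A\cap A'\subset R=(R\cap A)+(R\cap A').
\]
\end{lemma}
\begin{proof}
Let $\Omega$ be a dense open set of smooth points of $X\times X'$ on
which multiplication is a submersion to the smooth part of $H$, and on
which $A\cap A'$ and $A\cap A'\cap R$ have constant dimension. It is
enough to prove the inclusion at one point of $\Omega$.

A rational subspace that lies in $\tg_hH$ for every smooth point $h$
generates flows that preserve $H$, and so lies in $R$. There are only
countably many rational subspaces. Hence we may choose
$(x_0,y_0)\in\Omega$ such that, with $h=x_0y_0$, every rational subspace
of $\tg_hH$ lies in $R$.

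Let $\Phi$ be the component containing $(x_0,y_0)$ of the smooth
variety $\{(x,y)\in\Omega:xy=h\}$. Let $U$ be the group of those
$u\in\Z^E$ for which the monomial $x^u$ is constant on $\Phi$. If
$a\in A\cap A'$ at $(x_0,y_0)$, then $(a,-a)$ is tangent to $\Phi$, and
so $a\in U^\perp$. Since $U^\perp$ is rational, it now suffices to show
that $U^\perp\subset\tg_hH$.

Suppose then that $\omega\in\C^E$ annihilates $\tg_hH$. At every point
of $\Phi$ we have $\tg_xX\subset\tg_hH$, so the form
$\sum_e\omega_e\,dx_e/x_e$ vanishes on $\Phi$. Write
$\omega=\sum_j\lambda_ju_j$, where $u_j\in\Z^E$ and the complex numbers
$\lambda_j$ are linearly independent over $\Q$. If some $u_j$ is not in
$U$, then $x^{u_j}$ has a zero on the smooth projective model of a curve
in $\Phi$. The residue of our form there is
$\sum_i\lambda_i\operatorname{ord}(x^{u_i})\ne0$, a contradiction.
Thus $\omega$ is in the span of $U$, which proves the inclusion.

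Now apply what we have proved to $\overline{XS}$ and $\overline{X'S}$,
whose product also has closure $H$. This gives
$(A+R)\cap(A'+R)\subset R$ for generic $(x,y)$. Since
$R\subset\tg_{xy}H=A+A'$, any $r\in R$ can be written as $a+a'$ with
$a\in A$ and $a'\in A'$. Then $a\in(A+R)\cap(A'+R)$, so both $a$ and
$a'$ lie in $R$.
\end{proof}

We also need a version that works inside a given rational subspace.

\begin{lemma}\label{l:relative}
Suppose that $X\subset G$ is irreducible and that $R$ is a rational
subspace. Then there is a rational subspace $R'\subset R$ such that,
for generic $(x,y)\in X\times X$,
\[
R\cap\tg_xX\cap\tg_yX\subset R'=(R'\cap\tg_xX)+(R'\cap\tg_yX).
\]
\end{lemma}
\begin{proof}
Let $S=\exp R$. Apply Lemma~\ref{l:product} in the torus
$G\times(G/S)\times(G/S)$ to the varieties $\{(x,xS,1):x\in X\}$ and
$\{(y,1,yS):y\in X\}$, obtaining a rational subspace $\widetilde R$.
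Writing $[a]$ for the class of $a$ modulo $R$, their tangent spaces are
\[
\{(a,[a],0):a\in\tg_xX\}\qquad\text{and}\qquad
\{(a',0,[a']):a'\in\tg_yX\}.
\]
Put $R'=\{r\in R:(r,0,0)\in\widetilde R\}$. If
$a\in R\cap\tg_xX\cap\tg_yX$, then $(a,0,0)$ lies in both tangent
spaces, so $a\in R'$. If $r\in R'$, then
$(r,0,0)=(a,[a],0)+(a',0,[a'])$ with $a\in\tg_xX$, $a'\in\tg_yX$ and
both summands in $\widetilde R$. This forces $[a]=[a']=0$, and so
$a,a'\in R'$.
\end{proof}

\section{Separating the scales}\label{s:scales}

Throughout this section $L$ is a linear subspace of $\C^E$ with
$L^\circ\ne\emptyset$, and $S$ is a subtorus whose tangent space $R$
contains the constant vectors. For $x\in L^\circ$ we write
\[
A_x=\tg_xL^\circ=x^{-1}L\qquad\text{and}\qquad K_x=R\cap A_x.
\]
For $B\subset E$ let $\one_B$ be its indicator vector, and let
$L|_B=\one_BL$. For a partition $P$ of $E$ let $W_P$ be the space of
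vectors that are constant on each part, let $T_P=W_P^\circ$ be the
corresponding subtorus, and let
\[
L_P=\bigoplus_{B\in P}L|_B.
\]
Thus $L_P$ contains $L$, and is obtained from it by letting the parts
move independently. We call $P$ a \emph{splitting} if $L_P$ is
contained in the closure of $SL$ in~$\C^E$.

The following lemma is the heart of the proof.

\begin{lemma}\label{l:scales}
Suppose that $D$ is a partition of $E$ with $W_D\subset R$, and that
$(K_x+K_y)\cap W_D$ contains a non-constant vector for generic
$(x,y)\in L\times L$. Then there is a splitting $\{J,E\setminus J\}$ in
which $J$ is a union of some, but not all, of the parts of $D$.
\end{lemma}

The plan is to move $x$ and $y$ until $y/x$ has different orders of
magnitude on different parts of $D$. A suitable linear combination of
$x$ and $y$ is then dominated by $x$ on some parts and by $y$ on the
others, and it still lies in $L$.

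\begin{proof}
Consider the map
\[
\Psi\colon L^\circ\times L^\circ\to(G/S)\times(G/T_D),\qquad
\Psi(x,y)=\big(xS,\,(y/x)T_D\big),
\]
and fix a generic point $(x_0,y_0)$. Near this point $\Psi$ has
constant rank, so its fibre is smooth, with tangent space
\[
\{(a,a')\in A_{x_0}\times A_{y_0}:a\in R,\ a'-a\in W_D\}.
\]
By hypothesis there are $k\in K_{x_0}$ and $k'\in K_{y_0}$ such that
$w=k+k'$ lies in $W_D$ and $w_e\ne w_{e'}$ for some $e,e'\in E$. Then
$(-k,k')$ is tangent to the fibre. Hence the function
$y_ex_{e'}/(x_ey_{e'})$ is non-constant on the component of the fibre
through $(x_0,y_0)$.

Take a zero of this function on the smooth projective model of a curve
in the fibre, and let $\zeta$ be a local parameter there. For small
$\zeta\ne0$ we obtain points of $L^\circ$ of the form
\[
x=sx_0,\qquad y=sty_0,
\]
where $s=s(\zeta)\in S$ and $t=t(\zeta)\in T_D$ have meromorphic
coordinates and $\operatorname{ord}t_e>\operatorname{ord}t_{e'}$.
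Replacing $\zeta$ by $\zeta^2$, we may assume that every coordinate of
$t$ has even order. Choose an odd integer $N$ between
$\operatorname{ord}t_{e'}$ and $\operatorname{ord}t_e$, and let
\[
J=\{g\in E:\operatorname{ord}t_g>N\}.
\]
This is a union of parts of $D$, and it contains $e$ but not $e'$. As
$\zeta\to0$, the vector $u=\zeta^{-N}t$ tends to zero on $J$ and to
infinity on $E\setminus J$.

Since $L$ is linear, it contains
\[
x+\zeta^{-N}y=s(x_0+uy_0).
\]
Let $v$ be equal to $1$ on $J$ and to $u^{-1}$ on $E\setminus J$. Then
$v\in T_D\subset S$, and so $v(x_0+uy_0)\in SL$. Letting $\zeta\to0$
gives
\begin{equation}\label{e:splice}
\one_Jx_0+\one_{E\setminus J}\,y_0\in\overline{SL}.
\end{equation}

For each of the finitely many possible sets $J$, the pairs $(x_0,y_0)$
that satisfy \eqref{e:splice} form a closed subset of $L\times L$.
These subsets cover a dense set, so one of them is the whole of
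$L\times L$. The corresponding $J$ gives a splitting.
\end{proof}

Next we show that the intersection of $K_x$ and $K_y$ is also accounted
for by a splitting.

\begin{lemma}\label{l:intersection}
There is a splitting $Q$ such that $K_x\cap K_y\subset W_Q$ for generic
$(x,y)\in L\times L$.
\end{lemma}
\begin{proof}
Let $R'\subset R$ be given by Lemma~\ref{l:relative} with $X=L^\circ$.
It contains $K_x\cap K_y$, and in particular the constants. Let
$S'=\exp R'$, and let $Y$ be the closure of $S'L$ in $\C^E$, so that
$Y$ is irreducible of dimension $\dim(A_x+R')$.

Consider the map $(x,y,s)\mapsto(sx,sy)$ from
$L^\circ\times L^\circ\times S'$ to $Y\times Y$. At a generic point the
image of its derivative is
\[
\{(a+r,a'+r):a\in A_x,\ a'\in A_y,\ r\in R'\}.
\]
Any $r\in R'$ equals $k+k'$ for some $k\in R'\cap A_x$ and
$k'\in R'\cap A_y$, so this image contains $(r,0)=(k+k',-k'+k')$. It is
therefore all of $(A_x+R')\times(A_y+R')$, and the map has dense image.

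Since $sx+sy=s(x+y)\in Y$, it follows that $Y$ is closed under
addition. It is also closed under scalar multiplication, so it is a
linear space. Being invariant under $S'$, it is invariant under
multiplication by $R'$, and hence by the subalgebra of $\C^E$ that $R'$
generates. Every subalgebra containing the constants is $W_Q$ for some
partition $Q$. For this $Q$ we have
$L_Q\subset Y\subset\overline{SL}$ and
$K_x\cap K_y\subset R'\subset W_Q$.
\end{proof}

\section{The dimension formula}\label{s:formula}

We now suppose that $E$ is the disjoint union of two sets $E_+$ and
$E_-$, either of which may be empty, and that $\cC$ is a partition of
$E_-$ into \emph{colour classes}. In the application $E_+$ will be the
set of lengths and $E_-$ the set of sides. Let $\sigma$ be the vector
equal to $1$ on $E_+$ and to $-1$ on $E_-$, and for $y\in G$ write
$y^\sigma=(y_e^{\sigma_e})_{e\in E}$. Let $W$ be the span of the
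indicator vectors of the colour classes, and let $T=\exp W$. For a
linear space $L$ with $L^\circ\ne\emptyset$, let $H(L)$ be the closure
in $G$ of
\[
\{xy^\sigma t:x,y\in L^\circ,\ t\in T\}.
\]
For generic $(x,y)$ we have
\begin{equation}\label{e:tangent}
\dim H(L)=\dim(A_x+\sigma A_y+W).
\end{equation}

Let $P$ be a partition of $E$. Write $\pi(P)$ for the number of its
\emph{pure} parts, that is, those lying in $E_+$ or in $E_-$. The
\emph{clusters} of $P$ are the minimal non-empty subsets of $E$ that
contain every part of $P$, and every colour class, that they meet. Let
$\gamma(P)$ be the number of clusters that meet $E_-$. Finally, call
$P$ \emph{fine} if $H(L_P)=H(L)$ and no proper refinement of $P$ has
this property. A fine partition exists, since $L_{\{E\}}=L$.

\begin{theorem}\label{t:linear}
For every partition $P$ of $E$,
\begin{equation}\label{e:formula}
\dim H(L)-|\cC|\le2\dim L_P-\pi(P)-\gamma(P).
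\end{equation}
If $P$ is fine, then equality holds.
\end{theorem}
\begin{proof}
We begin with the inequality. The space $A_x+\sigma A_y$ is contained in
\[
Z=\bigoplus_{B\in P}\big(A_x|_B+\sigma A_y|_B\big).
\]
Here $\one_B\in A_x|_B$ and $\sigma\one_B\in\sigma A_y|_B$. When $B$ is
pure these vectors agree up to sign, so
$\dim Z\le2\dim L_P-\pi(P)$. Also, $Z$ contains $\one_{B\cap E_-}$ for
each part $B$. Thus $Z\cap W$ contains $\one_{F\cap E_-}$ for each
cluster $F$, and has dimension at least $\gamma(P)$. Since
$\dim W=|\cC|$, the inequality follows from \eqref{e:tangent}.

Now suppose that $P$ is fine. We may replace $L$ by $L_P$, as this
changes neither side of \eqref{e:formula} and leaves $P$ fine. Then
$H(L)$ is the Cartesian product of the corresponding varieties for the
clusters. Both sides of \eqref{e:formula} are sums over the clusters,
and the restriction of $P$ to each cluster is fine. So we may assume
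that $L=L_P$ and that $E$ is a single cluster.

Write $H=H(L)$. Let $S$ be the largest subtorus with $SH=H$, let $R$ be
its tangent space, and use the notation of Section~\ref{s:scales}.
Since $L$ is invariant under $T_P$, we have
\begin{equation}\label{e:contains}
R\supset W+W_P+\sigma W_P.
\end{equation}
Moreover $(xy^\sigma t)^\sigma=yx^\sigma t^{-1}$, so $H^\sigma=H$.
Consequently $S^\sigma=S$ and $\sigma R=R$.

Let $k$ be the dimension of $K_x$ for generic $x$. The product of
$\overline{SL^\circ}\subset G$ and $(L^\circ)^\sigma$ has closure $H$,
and their generic tangent spaces are $A_x+R$ and $\sigma A_y$. By
Lemma~\ref{l:product} these spaces meet in
$R\cap\sigma A_y=\sigma K_y$. Hence
\begin{equation}\label{e:dimH}
\dim H=\dim(A_x+R)+\dim A_y-k=2\dim L+\dim R-2k.
\end{equation}
It remains to show that $R$ is large compared with $K_x$.

We claim that $P$ refines every splitting $Q$. Indeed, $L_Q$ lies in
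the closure of $SL^\circ$, and
$(SL^\circ)(SL^\circ)^\sigma T\subset H$, so $H(L_Q)=H$. As $L=L_P$, we
have $L_Q=L_{P'}$, where $P'$ is the coarsest common refinement of $P$
and $Q$. Since $P$ is fine, $P'=P$, as claimed. In particular
Lemma~\ref{l:intersection} gives
\begin{equation}\label{e:sum}
\dim(K_x+K_y)\ge2k-|P|.
\end{equation}

Let $p$ be the number of parts of $P$ that meet $E_+$. Let $D$ be the
partition of $E$ consisting of the colour classes and the $p$ non-empty
sets $B\cap E_+$ with $B\in P$. By \eqref{e:contains} we have
$W_D\subset R$. If $(K_x+K_y)\cap W_D$ contained a non-constant vector
for generic $(x,y)$, then Lemma~\ref{l:scales} would give a splitting
$\{J,E\setminus J\}$ that divides no colour class. By the claim it
would divide no part of $P$ either, which is impossible as $E$ is a
single cluster. So this intersection has dimension one, and
\eqref{e:sum} gives
\[
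\dim R\ge\dim(K_x+K_y+W_D)\ge(2k-|P|)+(|\cC|+p)-1.
\]
Substituting in \eqref{e:dimH}, we find that
\[
\dim H-|\cC|\ge2\dim L-(|P|-p+1).
\]

To finish, we check that $|P|-p+1=\pi(P)+\gamma(P)$. A part lying in
$E_+$ is a cluster by itself. So if $E_-$ is non-empty, then every part
meets $E_-$, and we have $\pi(P)=|P|-p$ and $\gamma(P)=1$. If $E_-$ is
empty, then $|P|=p=\pi(P)=1$ and $\gamma(P)=0$.
\end{proof}

\section{Angles and lengths in the plane}\label{s:plane}

We identify the plane with $\C$. Orient each segment arbitrarily, and
for a configuration $z\in\C^V$ and a segment $e=uv$ put
$z_e=z_u-z_v$. Near a generic configuration the value of the angle
$\{e,e'\}$ is $\arg z_e-\arg z_{e'}$, up to a sign and an additive
constant. Thus it makes no difference to the rank whether we measure
angles with or without sign, or between rays or lines.

\begin{proof}[Proof of Theorem~\ref{t:rank}]
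We may assume that $E$ is non-empty. Let $E_+=\Lambda$ and
$E_-=E(\cA)$. Regard $\cA$ as the edge set of a graph on $E_-$, and let
the colour classes be its components. The two definitions of
$\gamma(P)$ then agree. Let
\[
L=\{(z_e)_{e\in E}:z\in\C^V\}.
\]
Let $M\colon\C^E\to\C^\Lambda\times\C^{\cA}$ be the linear map that
records $a_e$ for each $e\in\Lambda$, and $a_e-a_{e'}$ for each angle
$\{e,e'\}$ (with its sides in some fixed order). Its kernel is $W$.

Locally we have
\[
2\log|z_e|=\log z_e+\log\bar z_e\qquad\text{and}\qquad
2i\arg z_e=\log z_e-\log\bar z_e.
\]
Differentiating with respect to the variables $z_v$ and $\bar z_v$, we
see that the derivative of our measurements at $z$ has rank
$\dim M(A_x+\sigma A_{\bar x})$, where $x=(z_e)_{e\in E}$. The pairs
$(z,\bar z)$ are Zariski dense in $\C^V\times\C^V$, so the pairs
$(x,\bar x)$ are dense in $L\times L$. By \eqref{e:tangent}, the rank
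of the system is therefore $\dim H(L)-|\cC|$.

For each non-empty $B\subset E$ we have $\dim L|_B\le|V(B)|-1$, with
equality if the segments in $B$ form a connected graph. Hence
\[
2\dim L_P-\pi(P)\le\sum_{B\in P}f(B),
\]
with equality if every part is connected. Every part of a fine
partition is connected, since dividing a part into its components does
not change $L_P$. The result now follows from Theorem~\ref{t:linear}.
\end{proof}

The rest is matroid theory, and we use two standard results. The first
is due to Edmonds~\cite{Edmonds}. Suppose that an integer-valued set
function $f$ is non-decreasing and submodular, and equals $1$ on
singletons. Then the sets all of whose non-empty subsets $B$ satisfy
$|B|\le f(B)$ are the independent sets of a matroid, with rank function
\begin{equation}\label{e:rho}
\rho(F)=\min\Big\{\sum_{B\in P}f(B):
P\text{ is a partition of }F\Big\}.
\end{equation}
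This applies to our $f$, because $f(B)+4$ is the sum of $2|V(B)|$ and
the number of the sets $E(\cA)$, $\Lambda$ that $B$ meets. On pure sets
$\rho$ is the function defined in the introduction. The second result
is Rado's theorem~\cite{Rado}: a finite family of sets in a matroid has
an independent set of distinct representatives if and only if, for
every $j$, the union of any $j$ of its members has rank at least $j$.

\begin{proof}[Proof of Theorems~\ref{t:angles} and~\ref{t:test}]
We first show that $(\cA,\Lambda)$ is independent if and only if
$\Lambda$ is sparse and
\begin{equation}\label{e:hall}
\rho(E(\cB)\cup\Lambda)\ge|\cB|+|\Lambda|+1
\qquad\text{for every non-empty }\cB\subset\cA.
\end{equation}
For necessity, apply Theorem~\ref{t:rank} and \eqref{e:rho} to the
independent systems $(\emptyset,\Lambda)$ and $(\cB,\Lambda)$, noting
that for the latter $\gamma(P)\ge1$ for every $P$.

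Conversely, assume these conditions and let $P$ be a partition of $E$.
The two sides of an angle lie in the same cluster. So each cluster $F$
has the form $E(\cB)\cup\Lambda'$, where $\cB$ is the set of angles with
sides in $F$ and $\Lambda'\subset\Lambda$. The sum of $f$ over the parts
in $F$ is at least $\rho(F)$. If $\cB$ is empty then
$\rho(F)=|\Lambda'|$, and otherwise
\[
\rho(F)\ge\rho(E(\cB)\cup\Lambda)-|\Lambda\setminus\Lambda'|
\ge|\cB|+|\Lambda'|+1.
\]
Summing over the clusters gives
$\sum_{B\in P}f(B)\ge|\cA|+|\Lambda|+\gamma(P)$. By
Theorem~\ref{t:rank} the system is independent.

Now let $\Lambda$ be sparse, and contract it in our matroid. Then
\eqref{e:hall} says that $E(\cB)$ has rank at least $|\cB|+1$ for every
non-empty $\cB$. This holds exactly when, for each $\alpha\in\cA$, the
family consisting of $\cA$ and a second copy of $\alpha$ satisfies
Rado's condition. This proves the criterion in Theorem~\ref{t:test},
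and taking $\Lambda=\emptyset$ proves Theorem~\ref{t:angles}.

Finally we consider the running time. A set $F$ is sparse if and only
if the count $|B|\le2|V(B)|-2$ holds for its non-empty subsets, and the
count $|B|\le2|V(B)|-3$ holds for the non-empty subsets of
$F\cap E(\cA)$ and of $F\cap\Lambda$. These conditions can be tested in
polynomial time by the pebble game algorithms of Lee and
Streinu~\cite{LS}. Finding independent representatives is a matroid
intersection problem, which is solvable in polynomial time given such
a test (see~\cite[Chapter~41]{Schrijver}). So $|\cA|$ matroid
intersections decide whether a system is independent. The independent
subsystems of a system are the independent sets of rows of a matrix,
so the greedy algorithm then finds its rank.
\end{proof}

Two further kinds of constraint are covered at no extra cost. To
prescribe the direction of a segment $e$, add two new points spanning a
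reference segment $e_0$, and use the angle $\{e,e_0\}$. The rank is the
same, since turning $e_0$ has the same effect as rotating all the
original points. Also, multiplying every velocity by $i$ interchanges
$d\log|z_e|$ and $d\arg z_e$, up to sign. So our theorems remain true
if angles are replaced by ratios of lengths, and lengths by directions.

Here is Theorem~\ref{t:angles} in the language of~\cite{Dewar}. A
\emph{Laman graph} on $n$ vertices is a sparse graph with $2n-3$ edges.

\begin{corollary}\label{c:colours}
Suppose that a graph with $n$ vertices and $2n+k-4$ edges has its edges
coloured with exactly $k\ge1$ colours. Then the set of all angles
between edges of the same colour is rigid if and only if, for each
colour, one can delete one edge of every other colour so as to leave a
Laman graph.
\end{corollary}
\begin{proof}
Let $F$ be the set of edges, and for a set $I$ of colours let $F_I$ be
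the set of edges with these colours. Let $\cA$ consist of a spanning
tree of angles on each colour class. This has the same rank as the
full set of angles, and $|\cA|=2n-4$. So we must decide when $\cA$ is
independent. We claim that this happens exactly when
\begin{equation}\label{e:colours}
\rho(F_I)\ge|F_I|-|I|+1\qquad\text{for every non-empty }I.
\end{equation}
Indeed, $\cA$ has $|F_I|-|I|$ angles with colours in $I$, so
Theorem~\ref{t:angles}(ii) implies \eqref{e:colours}, which is trivial
when there are no such angles. Conversely, if a non-empty
$\cB\subset\cA$ uses exactly the colours in $I$, then \eqref{e:colours}
gives
\[
\rho(E(\cB))\ge\rho(F_I)-|F_I\setminus E(\cB)|
\ge|E(\cB)|-|I|+1\ge|\cB|+1.
\]

Both \eqref{e:colours} and the condition in the corollary imply that
$\rho(F)=2n-3=|F|-k+1$, so we may assume this. In the dual of our
matroid on $F$, the set $F\setminus F_I$ then has rank
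$\rho(F_I)-|F_I|+k-1$. Thus \eqref{e:colours} says that the union of
any $j\le k-1$ colour classes has dual rank at least $j$. By Rado's
theorem this holds exactly when every $k-1$ colour classes have
representatives that form a basis of the dual matroid, that is, whose
complement is a Laman graph.
\end{proof}

\section{Open Problems}

We have dealt with angles together with lengths, and with ratios of
lengths together with directions. It is natural to allow angles and
ratios at the same time. Let $E$ now be the disjoint union of the sides
of the angles and the segments occurring in the ratios, and define
$\gamma'(P)$ from the ratios just as $\gamma(P)$ was defined from the
angles.

\begin{question}
Is the rank of a system of angles and ratios always equal to the
minimum of $\sum_{B\in P}f(B)-\gamma(P)-\gamma'(P)$?
\end{question}

The first paragraph of the proof of Theorem~\ref{t:linear} shows that
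this is an upper bound.

Our results are local. Even a rigid set of angles may take the same
values on several dissimilar configurations, as an example
in~\cite{Dewar} shows.

\begin{question}
Which sets of angles determine every generic configuration uniquely up
to similarity?
\end{question}

Lastly, independence only guarantees that some open set of values is
attained. Suppose that we measure signed angles between lines, modulo
$\pi$, so that the values lie in a torus.

\begin{question}
For which independent sets of angles is almost every choice of values
attained?
\end{question}

\begin{thebibliography}{99}

\bibitem{ADT} D.~Antolini, S.~Dewar and S.~Tanigawa.
Dilworth truncations and Hadamard products of linear spaces.
arXiv:2508.04798, 2025.

\bibitem{BBFLW} P.~Balister, B.~Bollob\'as, Z.~F\"uredi, I.~Leader and
M.~Walters. Subtended angles. arXiv:1502.07869, 2015.

\bibitem{Bernstein} D.~I. Bernstein.
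Generic symmetry-forced infinitesimal rigidity: translations and
rotations. \emph{SIAM J. Appl. Algebra Geom.}, 6, 2022.

\bibitem{Capco} J.~Capco, M.~Gallet, G.~Grasegger, C.~Koutschan,
N.~Lubbes and J.~Schicho. The number of realizations of a Laman graph.
\emph{SIAM J. Appl. Algebra Geom.}, 2, 2018.

\bibitem{Chen} L.~Chen, M.~Cao and C.~Li.
Angle rigidity and its usage to stabilize planar formations.
arXiv:1908.01542, 2019.

\bibitem{Debarre} O.~Debarre.
Fulton--Hansen and Barth--Lefschetz theorems for subvarieties of
abelian varieties. \emph{J. Reine Angew. Math.}, 467, 1995.

\bibitem{Dewar} S.~Dewar, G.~Grasegger, A.~Nixon, Z.~Rosen, W.~Sims,
M.~Sitharam and D.~Urizar. Angular constraints on planar frameworks.
arXiv:2403.16145, 2024.

\bibitem{DEPRY} J.~Draisma, S.~Eggleston, R.~Pendavingh, J.~Rau and
C.~H. Yuen. The amoeba dimension of a linear space.
\emph{Proc. Amer. Math. Soc.}, 152, 2024.

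\bibitem{DRY} J.~Draisma, J.~Rau and C.~H. Yuen.
The dimension of an amoeba. arXiv:1812.08149, 2018.

\bibitem{Edmonds} J.~Edmonds.
Submodular functions, matroids, and certain polyhedra. In
\emph{Combinatorial Structures and their Applications}, pages 69--87.
Gordon and Breach, 1970.

\bibitem{Eren} T.~Eren, W.~Whiteley, A.~S. Morse, P.~N. Belhumeur and
B.~D.~O. Anderson. Sensor and network topologies of formations with
direction, bearing, and angle information between agents. In
\emph{Proc. 42nd IEEE Conference on Decision and Control}, 2003.

\bibitem{Huang} J.~Huang, G.~Jing, K.~Zhao and Y.~Song.
Equivalent graphical conditions for angle rigidity and angle-based
network localization. arXiv:2611.02764, 2026.

\bibitem{JO} B.~Jackson and J.~C. Owen.
A characterisation of the generic rigidity of 2-dimensional point-line
frameworks. \emph{J. Combin. Theory Ser. B}, 119, 2016.

\bibitem{Laman} G.~Laman.
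On graphs and rigidity of plane skeletal structures.
\emph{J. Engrg. Math.}, 4:331--340, 1970.

\bibitem{LS} A.~Lee and I.~Streinu.
Pebble game algorithms and sparse graphs.
\emph{Discrete Math.}, 308:1425--1437, 2008.

\bibitem{LY} L.~Lov\'asz and Y.~Yemini.
On generic rigidity in the plane.
\emph{SIAM J. Algebraic Discrete Methods}, 3:91--98, 1982.

\bibitem{PG} H.~Pollaczek-Geiringer.
\"Uber die Gliederung ebener Fachwerke.
\emph{Z. Angew. Math. Mech.}, 7:58--72, 1927.

\bibitem{Rado} R.~Rado.
A theorem on independence relations.
\emph{Quart. J. Math.}, 13:83--89, 1942.

\bibitem{Schrijver} A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{SST} B.~Schulze, H.~Serocold and L.~Theran.
Frameworks with coordinated edge motions.
\emph{SIAM J. Discrete Math.}, 36, 2022.

\bibitem{SW} B.~Servatius and W.~Whiteley.
Constraining plane configurations in computer-aided design:
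combinatorics of directions and lengths.
\emph{SIAM J. Discrete Math.}, 12:136--153, 1999.

\end{thebibliography}

\end{document}
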